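\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Integration of quantum torus symmetries]{Convergence and integration of the quantum torus symmetries of the multicomponent modified KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

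\begin{abstract}
In this paper, we decide when the quantum torus symmetries of the $N$-component modified KP hierarchy, so far defined by formal infinite sums, generate transformations of solutions. We sum them in closed form on a class containing all Segal--Wilson solutions, and extend them to a faithful action of the full matrix quantum torus algebra. This action can be integrated exactly when $|q|=1$. In that case every flow is meromorphic in its time on the whole complex plane, and the flows belong to a partial action of $GL_N$ over the holomorphic noncommutative torus. For $|q|\neq1$ the flows with both indices nonzero diverge at generic solutions. We also characterize solitons as stationary solutions, and find the obstruction to a reduction to the constrained hierarchy.\\
\textbf{Keywords}: multicomponent modified KP hierarchy, quantum torus symmetries, noncommutative torus, Segal--Wilson Grassmannian, constrained hierarchy.\\
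\textbf{PACS}: 02.30.Ik\\
\textbf{MSC}: 35Q53, 37K10, 37K30
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The modified Kadomtsev--Petviashvili (mKP) hierarchy is a basic companion of the KP hierarchy. In the Kupershmidt--Kiso form \cite{Kuper,Kiso}, its solutions are obtained from those of KP by a gauge transformation with an eigenfunction \cite{OR}. Both hierarchies carry the additional symmetries of Orlov and Schulman \cite{OS}, generated by the monomials $M^iL^j$ in two operators with $[L,M]=1$. For the multicomponent KP hierarchy, van de Leur \cite{vdL} enlarged them to the algebra $W_{1+\infty}(gl_N)$. For constrained hierarchies, Aratyn, Nissimov and Pacheva \cite{ANP} recovered a Virasoro algebra by adding squared eigenfunction flows.

Quantum torus symmetries were introduced by Li and He \cite{LH}, who replaced the monomials by $e^{mM}q^{nL}$. The construction was then applied to multicomponent BKP, CKP and Toda type systems \cite{LiB,LiuLi,WL}. Li and Cheng \cite{LC} treated the $N$-component mKP hierarchy. They showed that the flows
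\begin{equation}\label{LCflow}
\pa_{t^*_{m,n,\alpha}}P=-\sum_{i,j\ge0}\frac{m^i(n\log q)^j}{i!\,j!}\,(M^iL^jR_\alpha)_{\le0}P,\qquad m,n\ge0,
\end{equation}
formally span $N$ commuting copies of the positive half of the quantum torus Lie algebra. A different realization of this algebra, by $z$ and $q^{z\pa_z}$, appears in \cite{NT}. Recent work on additional symmetries of modified hierarchies \cite{Yang,FGW,GWZC} concerns the polynomial flows and their action on tau functions.

In \cite{LH,LiB,LiuLi,WL,LC} sums such as \eqref{LCflow} are handled formally. But $m$ is an integer and $q$ is a number, so every coefficient of \eqref{LCflow} is an infinite numerical series, and it can diverge. The group action of Segal and Wilson \cite{SW} does not apply, because $e^{M}$ translates the spectral parameter and preserves no circle. This leaves two questions: on which solutions do these flows exist, and can they be integrated? We have not found an answer in the literature, even for $N=1$. We prove the following.
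\begin{itemize}
\item For every $q$, the series \eqref{LCflow} converge on a class containing all Segal--Wilson solutions. They extend to a faithful action of $gl_N(\C_q)$, with all $(m,n)\in\Z^2$ and all matrix units (Theorem \ref{thm:conv}).
\item For $|q|=1$, this action integrates to a partial group action, and all flows are meromorphic in their time on $\C$ (Theorem \ref{thm:group}).
\item For $|q|\ne1$ and $mn\neq0$, the Lie series of \eqref{LCflow} diverges at generic Segal--Wilson solutions (Theorem \ref{thm:div}). So the condition $|q|=1$ is sharp.
\item For $m\ne0$, the flow \eqref{LCflow} has no holomorphic integral curve inside the Segal--Wilson class (Theorem \ref{thm:rigid}). Nor can it be made compatible with the constrained hierarchy by finitely many squared eigenfunction flows (Theorem \ref{thm:constr}).
\end{itemize}
Solutions are formal power series in $x$ and the times of the hierarchy. Statements on convergence and meromorphy of $P$ refer to each of their Taylor coefficients.

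The plan is as follows. Section 2 encodes a solution by a pair of kernels. In Section 3 the quantum torus flows are summed, and in Section 4 they are integrated. Section 5 studies them inside the Segal--Wilson class, and Section 6 treats the constrained hierarchy.

\section{The multicomponent modified KP hierarchy and its kernels}

Let $E$ be the $N\times N$ identity matrix, $E_\alpha$ the diagonal matrix units, $\pa=\pa_x$ and $t=(t_{\alpha,n})$, where $1\le\alpha\le N$ and $n\ge1$. Consider
\[
P=\sum_{k\ge0}P_k\pa^{-k},\qquad L=P\pa P^{-1},\qquad R_\alpha=PE_\alpha P^{-1},
\]
with $P_k\in\Mat_N(\C[[x,t]])$ and $P_0$ invertible. The $N$-component mKP hierarchy is the system
\begin{equation}\label{sato}
\pa_{t_{\alpha,n}}P=-(L^nR_\alpha)_{\le0}P.
\end{equation}
We have normalized the constant leading matrix of $L$ in \cite{LC} to $E$. The coefficient $P_0$ must be left free, since the right side of \eqref{sato} has a term of order zero. Put
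\[
\xi(x,t,z)=xzE+\sum_{\alpha,n}t_{\alpha,n}z^nE_\alpha,\qquad w=Pe^{\xi}.
\]
Then \eqref{sato} is equivalent to $\pa_{t_{\alpha,n}}w=B_{\alpha,n}w$, where $B_{\alpha,n}=(L^nR_\alpha)_{\ge1}$.

Let $H=\C((z^{-1}))^N=H_+\oplus H_-$ be the space of row vectors, with $H_+=\C[z]^N$ and $H_-=z^{-1}\C[[z^{-1}]]^N$. \emph{Operators on row vectors are written on the right}, so $DD'$ means first $D$, then $D'$. Linear maps $A:H_+\to H_-$ and $\varphi:H_+\to\C^N$ have matrix coordinates given by
\[
(\zeta z^k)A=\sum_{l\ge0}\zeta A_{kl}z^{-l-1},\qquad (\zeta z^k)\varphi=\zeta\varphi_k,\qquad \zeta\in\C^N.
\]
They define the graphs
\[
W=\{p+pA:\ p\in H_+\},\qquad \widetilde W=\{(p+pA,\,p\varphi):\ p\in H_+\}\subset H\oplus\C^N.
\]
We say that a matrix series in $(x,t)$ lies in a subspace if the rows of all its Taylor coefficients do. This property is preserved by differentiation in $x,t$ and by left multiplication by matrices over $\C[[x,t]]$.

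The next lemma is Sato's correspondence \cite{Sato} combined with the gauge transformation of \cite{OR}. We give the proof in the form needed later.

\begin{lemma}\label{lem:sato}
Solutions of \eqref{sato} correspond bijectively to pairs $(A,\varphi)$ with $\varphi_0$ invertible, through the condition that $(w,E)$ lies in $\widetilde W$. Each Taylor coefficient of each $P_k$ is a polynomial in $(\det\varphi_0)^{-1}$ and finitely many coordinates. At $x=t=0$,
\begin{equation}\label{origin}
\varphi_0=P_0^{-1},\qquad A_{0l}=P_0^{-1}P_{l+1}.
\end{equation}
The same holds over any commutative $\C$-algebra.
\end{lemma}

\begin{proof}
Fix $(A,\varphi)$ and consider $v=(v_0+O(z^{-1}))e^\xi$ with $v_0\in\Mat_N(\C[[x,t]])$ given. The condition that $v$ lies in $W$ reads $v_-=v_+A$. Since $e^\xi=E$ at the origin, it expresses the coefficient of each monomial in the $O(z^{-1})$ part through $v_0$ and the coefficients of the proper divisors of that monomial. So $v$ exists, is unique, and depends polynomially on the $A_{kl}$. If $\psi$ is the solution for $v_0=E$, then $v=v_0\psi$.

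The matrix $\Phi=\psi_+\varphi$ has constant term $\varphi_0$, so it is invertible. Hence $w=\Phi^{-1}\psi$ is the only series of the above form with $(w,E)$ in $\widetilde W$. Likewise, $(v,0)$ lies in $\widetilde W$ only for $v=0$. Apply this to
\[
v=\pa_{t_{\alpha,n}}w-B_{\alpha,n}w=\big(\pa_{t_{\alpha,n}}P+(L^nR_\alpha)_{\le0}P\big)e^\xi .
\]
As $B_{\alpha,n}$ kills constants, $(v,0)$ lies in $\widetilde W$, and \eqref{sato} follows. Evaluation at the origin gives \eqref{origin}.

Conversely, let $P$ be a solution. At the origin, $\pa^kw$ has leading term $P_0z^k$. So the rows of $\pa^k(w,E)$ at the origin, $k\ge0$, span a graph $\widetilde W$ with $\varphi_0$ invertible. The equations $\pa_{t_{\alpha,n}}(w,E)=B_{\alpha,n}(w,E)$ show that $(w,E)$ lies in it.
\end{proof}

For $f=\sum_l f_lz^{-l-1}\in H_-$ let $\check f(y)=\operatorname{res}_z(fe^{yz})=\sum_lf_ly^l/l!$ be its Borel transform. We encode a solution by the pair $X=(F,\phi)$ of kernels
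\[
F(u,y)=\sum_{k,l\ge0}A_{kl}\frac{u^ky^l}{k!\,l!},\qquad \phi(u)=\sum_{k\ge0}\varphi_k\frac{u^k}{k!}.
\]
Thus $(\zeta e^{uz})A$ has Borel transform $\zeta F(u,\cdot)$, and $(\zeta e^{uz})\varphi=\zeta\phi(u)$. The function $F$ is analogous to the kernel in the Zakharov--Shabat dressing method \cite{ZS}.

For $\rho>0$ we use three spaces of pairs, $\cS_\rho\subset\cG_\rho\subset\cX$.
\begin{itemize}
\item $\cX$ is the Fr\'echet space of pairs of entire functions.
\item $\cG_\rho$ consists of the entire pairs such that, for every $\beta>0$, the functions $e^{-\rho(|\Im u|+|\Im y|)}F$ and $e^{-\rho|\Im u|}\phi$ are bounded for $|\Re u|,|\Re y|<\beta$.
\item $\cS_\rho$ is the Banach space of entire pairs with finite norm
\[
\|X\|_\rho=\sup e^{-\rho(|u|+|y|)}|F(u,y)|+\sup e^{-\rho|u|}|\phi(u)|.
\]
\end{itemize}
In each space the solutions are the pairs with $\det\phi(0)\ne0$.

We call $\cS=\bigcup_\rho\cS_\rho$ the \emph{Segal--Wilson class}. By the Cauchy estimates, $X\in\cS$ means that $A_{kl}$ and $\varphi_k$ grow at most geometrically. Equivalently, for some circle $|z|=\mathrm{const}$, the closure of $W$ is in the big cell of the Grassmannian of \cite{SW} and $\varphi$ is continuous. We call $X$ a \emph{soliton} if the entries of $F$ and $\phi$ are exponential polynomials. This includes rational degenerations.

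\section{Quantum torus symmetries of the multicomponent mKP hierarchy}

We allow operators that are power series in $t$ whose coefficients have finite order in $\pa$. Put $S=Pe^{\xi(0,t,\pa)}$, so that $w=Se^{xz}$ and $L=S\pa S^{-1}$. Following \cite{OS,vdL}, set $M=SxS^{-1}$ and $R(c)=ScS^{-1}$ for $c\in\Mat_N(\C)$. Then $R(E_\alpha)=R_\alpha$ and
\[
M^iL^jR(c)\,w=z^j(\pa_z^iw)\,c .
\]
The polynomial additional flows are
\[
\pa_{i,j}(c)P=-(M^iL^jR(c))_{\le0}P,\qquad i,j\ge0 .
\]
Let $D$ be the operator $\chi\mapsto z^j(\pa_z^i\chi)c$ on $H$, or a linear combination of such operators, and let $\pa_D$ be the corresponding flow. Since $D$ preserves $H_+$, it has three blocks
\[
D_{++}:H_+\to H_+,\qquad D_{-+}:H_-\to H_+,\qquad D_{--}:H_-\to H_-.
\]
As usual on a Grassmannian, the flow is a Riccati equation.

\begin{lemma}\label{lem:ric}
We have
\begin{equation}\label{ric}
\pa_DA=(D_{++}+AD_{-+})A-AD_{--},\qquad \pa_D\varphi=(D_{++}+AD_{-+})\varphi ,
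\end{equation}
and $[\pa_D,\pa_{D'}]=-\pa_{[D,D']}$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the operator in $x$ with $\mathcal Dw=wD$. Then $\pa_Dw=-wD+\mathcal D_{\ge1}w$. Let $D$ act by zero on $\C^N$, and let $\epsilon^2=0$. The series
\[
(w+\epsilon\pa_Dw,\,E)(1+\epsilon D)=(w,E)+\epsilon\,\mathcal D_{\ge1}(w,E)
\]
lies in $\widetilde W[\epsilon]$. By Lemma \ref{lem:sato}, $w+\epsilon\pa_Dw$ is the wave function of $\widetilde W[\epsilon](1-\epsilon D)$. This space consists of the vectors with components
\[
p-\epsilon p(D_{++}+AD_{-+}),\qquad pA-\epsilon pAD_{--},\qquad p\varphi .
\]
Writing it as a graph gives \eqref{ric}. The commutator follows by comparing $(1-\epsilon D)(1-\epsilon'D')$ with the product in the opposite order.
\end{proof}

Now form the generating series
\begin{equation}\label{gen}
\pa^*(\mu,\eta,c)=\sum_{i,j\ge0}\frac{\mu^i\eta^j}{i!\,j!}\,\pa_{i,j}(c).
\end{equation}

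\begin{proposition}\label{prop:closed}
As formal power series in $\mu,\eta,u,y$,
\begin{align}
\pa^*(\mu,\eta,c)F(u,y)&=e^{\mu u}cF(u+\eta,y)-e^{-\mu(y+\eta)}F(u,y+\eta)c\notag\\
&\quad+\int_0^\eta e^{-\mu v}F(u,v)\,c\,F(\eta-v,y)\,dv,\label{flowF}\\
\pa^*(\mu,\eta,c)\phi(u)&=e^{\mu u}c\,\phi(u+\eta)+\int_0^\eta e^{-\mu v}F(u,v)\,c\,\phi(\eta-v)\,dv.\label{flowphi}
\end{align}
\end{proposition}

\begin{proof}
The series \eqref{gen} corresponds to $D=D(\mu,\eta,c):\chi(z)\mapsto e^{\eta z}\chi(z+\mu)c$. Its blocks are
\begin{equation}\label{blocks}
\begin{aligned}
(\zeta e^{uz})D_{++}&=e^{\mu u}\zeta c\,e^{(u+\eta)z},\\
(fD_{--})^{\vee}(y)&=e^{-\mu(y+\eta)}\check f(y+\eta)c,\\
fD_{-+}&=\int_0^\eta e^{-\mu v}\check f(v)c\,e^{(\eta-v)z}\,dv .
\end{aligned}
\end{equation}
The first formula is immediate. The second follows from the invariance of the residue under $z\mapsto z-\mu$. For the third, $f(z+\mu)$ has Borel transform $e^{-\mu v}\check f(v)$, and the beta integral gives
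\[
(e^{\eta z}z^{-l-1})_+=\sum_{j\ge0}\frac{\eta^{j+l+1}z^j}{(j+l+1)!}=\int_0^\eta\frac{v^l}{l!}\,e^{(\eta-v)z}dv .
\]
It remains to apply \eqref{ric} to $\zeta e^{uz}$.
\end{proof}

Fix $h=\log q\neq0$ and write $q^z=e^{hz}$. The quantum torus $\C_q$ is generated by $U^{\pm1},V^{\pm1}$ with $VU=qUV$. For $a=\sum c_{mn}U^mV^n\in gl_N(\C_q)=\Mat_N(\C)\otimes\C_q$ put
\[
\pa_a=\sum_{m,n}\pa^*(m,nh,c_{mn}).
\]
The flow \eqref{LCflow} is the case $a=E_\alpha U^mV^n$ with $m,n\ge0$.

\begin{theorem}\label{thm:conv}
At every solution in $\cX$ and for all $\mu,\eta\in\C$, the series \eqref{gen} converges absolutely on each Taylor coefficient of $P$. Its sum is a symmetry of the hierarchy, given by the vector field \eqref{flowF}--\eqref{flowphi} on $\cX$. The map $a\mapsto\pa_a$ is injective on $gl_N(\C_q)$, and
\begin{equation}\label{bracket}
[\pa_a,\pa_b]=-\pa_{[a,b]}.
\end{equation}
\end{theorem}

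\begin{proof}
For $X\in\cX$ the right sides of \eqref{flowF} and \eqref{flowphi} are entire in $(\mu,\eta,u,y)$. Their Taylor series converge absolutely, so \eqref{gen} converges absolutely on every $A_{kl}$ and $\varphi_k$. By Lemma \ref{lem:sato} and the chain rule, it does so on every Taylor coefficient of $P$. The operator $P+\epsilon\pa^*(\mu,\eta,c)P$, with $\epsilon^2=0$, is the solution with kernels $X+\epsilon\pa^*(\mu,\eta,c)X$. So the sum satisfies the linearization of \eqref{sato}, that is, it commutes with all $\pa_{t_{\alpha,n}}$.

Since $D(\mu,\eta,c)D(\mu',\eta',c')=e^{\eta\mu'}D(\mu+\mu',\eta+\eta',cc')$, Lemma \ref{lem:ric} gives
\begin{equation}\label{genbracket}
[\pa^*(\mu,\eta,c),\pa^*(\mu',\eta',c')]=\pa^*\big(\mu+\mu',\,\eta+\eta',\,e^{\eta'\mu}c'c-e^{\eta\mu'}cc'\big)
\end{equation}
as formal series in the four parameters. At a point of $\cX$, both sides applied to $F$ or $\phi$ are entire in the parameters and in $u,y$. So \eqref{genbracket} holds for all complex values, which proves \eqref{bracket}.

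Finally, at $X=(0,e^{\lambda u}E)$ we have $\pa_a\phi=e^{\lambda u}\sum c_{mn}e^{mu+nh\lambda}$. If this vanishes for all $u$ and $\lambda$, then all $c_{mn}$ vanish.
\end{proof}

Up to the overall sign of the flows, \eqref{bracket} contains the quantum torus relations of \cite{LC}. Some growth condition is needed in the theorem. For $A=0$ and $\varphi_k=(k!)^2E$, the series for $\pa_{t^*_{0,1,\alpha}}\varphi_0$ is $\sum_j j!\,h^jE_\alpha$, which diverges.

\section{Integration of the quantum torus symmetries}

Assume first that $|q|=1$, so that $h$ is purely imaginary. Let $\cA$ be the algebra of series $a=\sum_{m,n\in\Z}c_{mn}U^mV^n$ with
\[
|a|_\kappa=\sum_{m,n}|c_{mn}|\,e^{\kappa(|m|+|n|)}<\infty\qquad\text{for all }\kappa>0 .
\]
This is the matrix algebra over the holomorphic version of the smooth noncommutative torus of \cite{Connes}. The norms are submultiplicative because $|q|=1$. Hence $e^{sa}$ is an entire function of $s$ with values in the group $\cA^\times$ of invertible elements.

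The construction rests on the fact that a vertical strip is invariant under translation by $h$, while $e^{mu}$ is bounded on it. So the blocks \eqref{blocks} become bounded operators on suitable spaces over a strip. Fix $\rho>0$. For $\beta>0$ let $\Sigma_\beta=\{|\Re u|<\beta\}$, and define two Banach spaces:
\begin{itemize}
\item $Y_\beta$, the $\C^N$-valued measures $\nu$ on $\Sigma_\beta$ with finite norm $\int e^{\rho|\Im u|}d|\nu|(u)$;
\item $Z_\beta$, the holomorphic maps $\check f:\Sigma_\beta\to\C^N$ with finite norm $\sup e^{-\rho|\Im y|}|\check f(y)|$.
\end{itemize}
They replace $H_+$ and $H_-$, with the point mass $\delta_u$ in place of $e^{uz}$. Thus $D_{++}$ multiplies a measure by $e^{\mu u}c$ and then translates it by $\eta$. Integrals are taken along segments.

\begin{lemma}\label{lem:rep}
The formulas \eqref{blocks} with $(\mu,\eta)=(m,nh)$ define a continuous unital representation of $\cA$ by bounded operators on $Y_\beta\oplus Z_\beta$. For each $a\in\cA$ the block $a_{-+}:Z_\beta\to Y_\beta$ is compact.
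\end{lemma}

\begin{proof}
Let $a=cU^mV^n$, $a'=c'U^{m'}V^{n'}$, $\eta=nh$ and $\eta'=n'h$. Then $aa'=e^{m'\eta}cc'U^{m+m'}V^{n+n'}$. Substitution in \eqref{blocks} gives $(aa')_{++}=a_{++}a'_{++}$ and $(aa')_{--}=a_{--}a'_{--}$. Moreover,
\[
\check f\,(a_{-+}a'_{++}+a_{--}a'_{-+})
=e^{m'\eta}\Big(\int_0^\eta+\int_\eta^{\eta+\eta'}\Big)e^{-(m+m')v}\check f(v)cc'\,\delta_{\eta+\eta'-v}\,dv .
\]
All segments lie on the imaginary axis, so this measure equals $\check f\,(aa')_{-+}$. We also have
\[
\|a_{++}\|,\ \|a_{--}\|\le|c|\,e^{\beta|m|+\rho|\eta|},\qquad \|a_{-+}\|\le|c|\,|\eta|\,e^{\rho|\eta|}.
\]
Hence the representation extends continuously to $\cA$. For a monomial, $a_{-+}$ factors through the restriction map from $Z_\beta$ to continuous functions on the segment $[0,\eta]$. This map is compact by Montel's theorem. The general case follows by taking norm limits.
\end{proof}

Put $\widetilde Z_\beta=Z_\beta\oplus\C^N$. Let $g\in\cA^\times$ act on $\C^N$ as the identity, so that $g_{--}$ is extended by $1$ and $g_{-+}$ by $0$. A pair $X\in\cG_\rho$ defines a bounded operator
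\[
B:Y_\beta\to\widetilde Z_\beta,\qquad \nu B=\int d\nu(u)\,\big(F(u,\cdot),\phi(u)\big),
\]
which in turn determines $X$. The block $g_{++}$ is invertible, and
\[
K_g=g_{-+}\,g_{++}^{-1}B
\]
is a compact operator on $\widetilde Z_\beta$. The formula below is the usual linear fractional action on graphs, as in \cite{SW}, now on the spaces $Y_\beta$ and $\widetilde Z_\beta$.

\begin{theorem}\label{thm:group}
Let $|q|=1$ and $X\in\cG_\rho$.
\begin{enumerate}
\item[(i)] The set of $g\in\cA^\times$ for which $1+K_g$ is invertible is open, contains $1$, and is independent of $\beta$. For such $g$,
\begin{equation}\label{action}
B^g=g_{++}^{-1}B\,(1+K_g)^{-1}g_{--}
\end{equation}
is the operator of a pair $X^g\in\cG_\rho$ independent of $\beta$. We have $(X^g)^{g'}=X^{gg'}$ whenever the left side is defined.
\item[(ii)] For every $a\in\cA$, the curve $X(s)=X^{\exp(-sa)}$ is meromorphic in $s\in\C$, is regular at $0$, and satisfies
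\[
\pa_sX(s)=\pa_aX(s),\qquad X(0)=X.
\]
If $X$ is a solution, then $X(s)$ is a solution outside a discrete set of $s$, and all Taylor coefficients of $P(s)$ are meromorphic on $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The element $g$ sends $(\nu,\nu B)$ to $(\nu(g_{++}+Bg_{-+}),\,\nu Bg_{--})$. So the image of the graph of $B$ is a graph over $Y_\beta$ exactly when
\[
g_{++}+Bg_{-+}=g_{++}(1+g_{++}^{-1}Bg_{-+})
\]
is invertible. This condition is open and holds at $g=1$. Recall that $1+TT'$ is invertible if and only if $1+T'T$ is, and then $(1+TT')^{-1}T=T(1+T'T)^{-1}$. Take $T=g_{++}^{-1}B$ and $T'=g_{-+}$. The condition becomes the invertibility of $1+K_g$, and the new graph is that of \eqref{action}.

Let $\beta'>\beta$. The restriction map $\widetilde Z_{\beta'}\to\widetilde Z_\beta$ is injective and intertwines the two operators $K_g$. Its range contains the range of $B:Y_\beta\to\widetilde Z_\beta$, hence also the null space of $1+K_g$. So the two null spaces coincide. By the Fredholm alternative, invertibility does not depend on $\beta$, and the inverses are compatible with restriction.

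Write $g^{-1}=\sum c'_{mn}U^mV^n$. For $\zeta\in\C^N$,
\[
(\zeta\delta_u)\,g_{++}^{-1}B=\sum_{m,n}e^{mu}\zeta c'_{mn}\big(F(u+nh,\cdot),\phi(u+nh)\big).
\]
This series converges locally uniformly in $u\in\Sigma_\beta$. Its sum is a holomorphic $\widetilde Z_\beta$-valued function of norm $O(e^{\rho|\Im u|})$, and $g_{++}^{-1}B$ acts on measures by integration against this kernel. These properties persist after composition with the bounded operator $(1+K_g)^{-1}g_{--}$. So $B^g$ is given by holomorphic kernels with the required bounds on $\Sigma_\beta$. They agree for different $\beta$ and define $X^g\in\cG_\rho$. The composition law holds because it holds for graphs.

(ii) We use the analytic Fredholm theorem \cite{Steinberg}: if $K(s)$ is an entire family of compact operators on a Banach space and $1+K(s)$ is invertible for one $s$, then $(1+K(s))^{-1}$ is meromorphic on $\C$. It applies to $K_{\exp(-sa)}$, which vanishes at $s=0$. So $X(s)$ is meromorphic. By the composition law and \eqref{action}, at every regular point
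\[
\pa_sB=(a_{++}+Ba_{-+})B-Ba_{--},
\]
where $a$ acts by zero on $\C^N$. On point masses this is the sum of \eqref{flowF}--\eqref{flowphi} over the monomials of $a$. That sum converges by Lemma \ref{lem:rep}, and it defines $\pa_a$ for $a\in\cA$. If $X$ is a solution, then $\det\phi(s;0)$ is meromorphic and nonzero at $s=0$. The last assertion now follows from Lemma \ref{lem:sato}.
\end{proof}

For example, let $N=1$ and $a=U^mV^n$. The orbit of the trivial solution $P=1$ is
\begin{equation}\label{example}
P(s)^{-1}=\sum_{k\ge0}\frac{s^k}{k!}\,q^{mnk(k-1)/2}\,e^{\xi(x,t,km)} .
\end{equation}
The Gaussian factor indicates what happens off the unit circle.

For any $q$ and $a\in gl_N(\C_q)$, the equation $\pa_sX=\pa_aX$ has a unique solution in $\cX[[s]]$ with a given initial value. We call it the \emph{Lie series}. It is the Taylor series of any holomorphic integral curve. In the next proof, the passage from one divergent example to generic divergence adapts an idea from the theory of normal forms, due to Ilyashenko and P\'erez-Marco (see \cite{PM}).

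\begin{theorem}\label{thm:div}
Let $|q|\ne1$, $\rho>0$ and $a=E_\alpha U^mV^n$ with $mn\ne0$. For all solutions outside a meagre subset of $\cS_\rho$, the Lie series of at least one of $P_0,P_1,P_2$ at $x=t=0$ has radius of convergence zero.
\end{theorem}

\begin{proof}
By \eqref{origin}, it suffices to prove divergence of the triple $(\varphi_0,A_{00},A_{01})$. We first find one point $X_0\in\cS_\rho$ where it diverges. Put $\eta=nh$.

If $|q|^{mn}>1$, take $X_0=(0,E)$. Then $F(s)=0$. By \eqref{flowphi}, the $(\alpha,\alpha)$ entry of $\varphi_0(s)$ is $\sum_kq^{mnk(k-1)/2}s^k/k!$, which diverges.

If $|q|^{mn}<1$, take $X_0=(E_\alpha,E)$ and consider the divergent series
\[
\gamma(s)=\sum_{k\ge0}q^{-mnk(k+1)/2}\frac{(-s)^k}{k!}.
\]
The series $G(s;y)=\gamma(se^{-my})$ satisfies $\pa_sG(s;y)=-e^{-m(y+\eta)}G(s;y+\eta)$. Define $J(s;u)$ recursively in powers of $s$ by $J(0;u)=1$ and
\[
\pa_sJ(s;u)=e^{mu}J(s;u+\eta)+J(s;u)\int_0^\eta e^{-mv}G(s;v)J(s;\eta-v)\,dv .
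\]
By \eqref{flowF}, the Lie series of $F$ is $J(s;u)G(s;y)E_\alpha$. So the $(\alpha,\alpha)$ entries of $A_{01}(s)$ and $A_{00}(s)$ have ratio $-ms\gamma'(s)/\gamma(s)$. If both converged, then $\gamma'/\gamma$ would converge, and so would $\gamma$. This is false.

Let $Q_k(X)$ be the coefficient of $s^k$ in the Lie series of the triple at $X$. The vector field is quadratic, so $Q_k$ is a continuous polynomial of degree at most $k+1$ on $\cS_\rho$. The set of convergence is the union of the closed sets
\[
\{X:\ |Q_k(X)|\le j^k\text{ for all }k\ge1\},\qquad j=1,2,\dots
\]
Suppose one of them has an interior point $X_1$. Then the polynomial $\lambda\mapsto Q_k(X_1+\lambda(X_0-X_1))$ is bounded by $j^k$ on a disc $|\lambda|\le\delta<1$ independent of $k$. The Cauchy estimates give $|Q_k(X_0)|\le(k+2)\delta^{-k-1}j^k$, contrary to divergence at $X_0$. So all these sets are nowhere dense.
\end{proof}

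Theorems \ref{thm:group} and \ref{thm:div} together give the following criterion.

\begin{corollary}
Every flow \eqref{LCflow} has a holomorphic integral curve in $\cX$ through every Segal--Wilson solution if and only if $|q|=1$.
\end{corollary}

\section{Quantum torus flows in the Segal--Wilson class}

In this section $q$ is arbitrary. We show that the passage from $\cS$ to a larger class in Theorem \ref{thm:group} cannot be avoided. The same argument describes stationary solutions. Constraints of this type were proposed for KP in \cite{LH}.

Consider a difference operator
\[
b:\ \chi(z)\longmapsto\sum_m\chi(z+m)C_m(z)
\]
with finitely many entire matrix coefficients. An element $\sum c_{mn}U^mV^n$ of $gl_N(\C_q)$ is such an operator, with $C_m=\sum_nc_{mn}q^{nz}$. We call $b$ \emph{drifting} if $\det C_d\not\equiv0$ for an index $d$ which is either positive and the largest one occurring, or negative and the smallest one occurring. For $N=1$ this only excludes multiplication operators. For any $N$, the sum over $\alpha$ of the flows \eqref{LCflow} with $m\ne0$ is drifting.

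Let $\cO_\rho\subset H_-$ be the space of series that converge for $|z|>\rho$. If $\check f=O(e^{\rho|y|})$, then $f\in\cO_\rho$. For $f$ convergent near infinity, let $fb_{--}$ be the negative part of the Laurent expansion of $fb$ on a large circle. The formulas \eqref{blocks} remain valid, with the residue read as a contour integral. Since $b$ preserves entire functions, $(b^k)_{--}=(b_{--})^k$.

\begin{lemma}\label{lem:escape}
Let $b$ be drifting and let $\cV\subset\cO_\rho$ be a linear subspace.
\begin{enumerate}
\item[(i)] If $\cV b_{--}\subset\cV$, there is a polynomial $\pi\ne0$ such that $\pi f$ is a polynomial, and hence $\pi(\pa_y)\check f=0$, for all $f\in\cV$. If moreover $\det C_d$ has no zeros, then $\cV=0$.
\item[(ii)] If $\cV b_{--}\subset\cV+\cF$ with $\dim\cF<\infty$, then $\dim\cV<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the substitution $z\mapsto-z$ we may assume $d>0$. Choose $k$ with $kd\ge2\rho+1$. We claim that all $f\in\cO_\rho$ with $f_1:=fb_{--}^k\in\cO_\rho$ are rational, with a common denominator.

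The top coefficient of $b^k$ is a product of translates of $C_d$. Shifting $z$ by $-kd$ in the definition of $f_1$, we get
\begin{equation}\label{cont}
f(z)C(z)=f_1(z-kd)+e(z)-\sum_{j\ge1}f(z-j)C'_j(z).
\end{equation}
Here the sum is finite, $e$, $C$ and $C'_j$ are entire, $C$ and $C_j'$ do not depend on $f$, and $\det C\not\equiv0$. The identity holds for large $|z|$, hence on the half-plane $\Re z<-\rho$. The term $f_1(z-kd)$ is holomorphic for $\Re z<\rho+1$.

Suppose $f$ extends meromorphically from this half-plane to $\Re z<\sigma$, where $\sigma\le\rho$. Suppose also that $\Delta f$ is holomorphic there, for an entire function $\Delta\not\equiv0$ independent of $f$. Then \eqref{cont} extends $f$ to $\Re z<\sigma+1$, with the denominator $\det C(z)\prod_j\Delta(z-j)$.

Start from $\sigma=-\rho$ and $\Delta=1$. After finitely many steps we reach a half-plane containing the disc $|z|\le\rho$. The complement of the disc in this half-plane is connected, so the extension agrees with $f$ there. Thus $f$ is meromorphic on the Riemann sphere, with poles bounded by the zeros of $\Delta$ in the disc. This proves the claim. If $\det C_d$ has no zeros, then $f$ has no poles and vanishes at infinity, so $f=0$. Part (i) follows.

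For (ii), let $\cV_j=\{f\in\cV: fb_{--}^i\in\cV\text{ for } 0\le i\le j\}$. Then $\cV_{j+1}$ is the kernel of the map $\cV_j\to(\cV+\cF)/\cV$, $f\mapsto fb_{--}^{j+1}$. So $\cV_k$ has finite codimension in $\cV$. By the claim, $\cV_k$ is finite-dimensional.
\end{proof}

Kasman \cite{Kasman} showed that the wave functions of KP solitons satisfy equations involving translations of the spectral parameter. The ``if'' direction of (iii) below is a variant of that observation, and the other direction is a converse.

\begin{theorem}\label{thm:rigid}
Let $a\in gl_N(\C_q)$. Let $X(s)$ be a holomorphic curve of solutions in $\cX$, defined on a disc, with $\pa_sX=\pa_aX$. Put $I=\{s:X(s)\in\cS\}$.
\begin{enumerate}
\item[(i)] If $a=E_\alpha U^mV^n$ with $m\ne0$, then $I$ is meagre.
\item[(ii)] If $a$ is drifting and $I$ is not meagre, then every $X(s)$ is a soliton.
\item[(iii)] A solution in $\cS$ is stationary for some drifting element of $gl_N(\C_q)$ if and only if it is a soliton.
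\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $I$ is not meagre. It is the union of the closed sets $\{s:\|X(s)\|_\rho\le\rho\}$, $\rho=1,2,\dots$, so one of them has an interior point $s_0$. By the Cauchy estimates, all derivatives $(F_j,\phi_j)=\pa_s^jX(s_0)$ lie in $\cS_\rho$.

Let $\cV\subset\cO_\rho$ be spanned by the series with Borel transforms $\int d\nu(u)F_j(u,\cdot)$, where $j\ge0$ and $\nu$ is a compactly supported measure with values in row vectors. Solve the flow equation \eqref{flowF} for its second term, differentiate $j$ times in $s$, and integrate against $\nu$. All the other terms give elements of $\cV$. So $\cV a_{--}\subset\cV$.

Similarly, let $\cV'$ be spanned by the columns of the $\phi_j$ and by the column functions $\int F_j(\cdot,y)d\nu(y)$. Solving \eqref{flowF} and \eqref{flowphi} for their first terms shows that $\cV'$ is invariant under
\[
\chi(u)\longmapsto\sum_{m,n}e^{mu}c_{mn}\chi(u+nh).
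\]
Write $\chi^T=\check f$. By \eqref{blocks}, this map becomes $b_{--}$ for the operator $b:f\mapsto\sum_mf(z-m)C_m(z-m)^T$. It is drifting if $a$ is.

(i) Apply Lemma \ref{lem:escape}(i), with $N=1$, to the $\alpha$-th components of the elements of $\cV'$. The coefficient $q^{n(z-m)}$ has no zeros, so $E_\alpha\phi(s_0;u)=0$. This contradicts $\det\phi(s_0;0)\ne0$.

(ii) Lemma \ref{lem:escape}(i), applied to $\cV$ and $\cV'$, gives a polynomial $\pi\ne0$ such that
\begin{equation}\label{ode}
\pi(\pa_y)F=0,\qquad\pi(\pa_u)F=0,\qquad\pi(\pa_u)\phi=0
\end{equation}
hold for all pairs $(F_j,\phi_j)$. Hence they hold for all $X(s)$, and $X(s)$ is a soliton.

(iii) Necessity is (ii) for a constant curve. Conversely, a soliton satisfies \eqref{ode} for some $\pi\neq0$. Choose a product $C(z)=\sum c_nq^{nz}$ of factors $q^z-q^{z_0}$ that is divisible by $\pi(z)\pi(z+1)$. The element $a=\sum c_nUV^n$ is drifting. For $p=\zeta e^{uz}$, the series $pA$ is rational with denominator $\pi$. So $(p+pA)a$ is entire and divisible by $\pi$. In particular $pAa_{--}=0$.

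By \eqref{blocks}, $p(a_{++}+Aa_{-+})=\int d\nu(v)e^{vz}$ for a compactly supported measure $\nu$. Divisibility by $\pi$ means that $\nu$ annihilates all solutions of $\pi(\pa_v)\chi=0$, hence $F(\cdot,y)$ and $\phi$. Thus $\pa_aF=0$ and $\pa_a\phi=0$.
\end{proof}

\section{The constrained multicomponent mKP hierarchy}

Let $\Lambda=\operatorname{diag}(\lambda_1(z),\dots,\lambda_N(z))$, where the $\lambda_\alpha$ are nonzero polynomials without constant term, and put $\cL=\sum_\alpha\lambda_\alpha(L)R_\alpha$. The constrained hierarchy is defined by
\begin{equation}\label{constr}
\cL_{\le0}=\Theta\,\pa^{-1}\Xi\,\pa ,
\end{equation}
with matrices $\Theta$ and $\Xi$ over $\C[[x,t]]$ of sizes $N\times r$ and $r\times N$. The constraint of \cite{LC} has this form, with monomials $\lambda_\alpha$ of equal degree.

A variation $\dot P$ of a constrained solution is \emph{tangent} if $P+\epsilon\dot P$, with $\epsilon^2=0$, satisfies \eqref{sato} and \eqref{constr} for some $\Theta+\epsilon\dot\Theta$ and $\Xi+\epsilon\dot\Xi$. In \cite{ANP,LC} the Virasoro flows are modified by squared eigenfunction flows $\dot P=\Theta_1\pa^{-1}\Xi_1\pa P$, or their KP analogues, in order to make them tangent. We allow more general corrections. Call $\pa_a$ \emph{correctable} at $X$ if there is a tangent variation for which $\dot A-\pa_aA$ has finite rank.

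The next lemma is a version of the Grassmannian description of constrained KP hierarchies in \cite{HvdL}.

\begin{lemma}\label{lem:rank}
A squared eigenfunction flow changes $A$ by an operator of finite rank. At a constrained solution, $\pa_\Lambda A$ has finite rank, and so does its derivative along any tangent variation.
\end{lemma}

\begin{proof}
For any $\Theta$ and $\Xi$, the operator $\pa^k\Theta\pa^{-1}\Xi\pa-\Theta^{(k)}\pa^{-1}\Xi\pa$ is differential. So at the origin, the rows of $\pa^k\Theta\pa^{-1}\Xi\pa\,w$, $k\ge0$, lie in $W+\cF$, where $\cF$ is spanned by the $r$ rows of $\pa^{-1}\Xi\pa\,w$. Recall that $W$ is spanned by the rows of $\pa^kw$ at the origin, and identify $H/W$ with $H_-$.

The range of $\dot A$ is spanned by the classes of the rows of $\pa^k\dot w$ at the origin. This gives the first statement. By \eqref{ric}, $-p\,\pa_\Lambda A$ is the class of $(p+pA)\Lambda$. Since $\pa^kw\,\Lambda=\pa^k\cL w$, the constraint gives $W\Lambda\subset W+\cF$. So $\pa_\Lambda A$ has rank at most $r$. The same argument over $\C[\epsilon]/(\epsilon^2)$ confines the range to a complex space of dimension at most $2r$, which proves the last statement.
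\end{proof}

The operator $A$ has finite rank exactly when $F$ is a finite sum of products of a column function of $u$ and a row function of $y$. We then say that $F$ has finite rank.

\begin{theorem}\label{thm:constr}
Let $X\in\cS$ be a solution of the constrained hierarchy.
\begin{enumerate}
\item[(i)] If $a\in gl_N(\C_q)$ is drifting and has diagonal coefficients, then $\pa_a$ is correctable at $X$ if and only if $F$ has finite rank.
\item[(ii)] If $a=E_\alpha U^mV^n$ with $m\ne0$, and $\pa_a$ is correctable at $X$, then $FE_\alpha$ has finite rank.
\end{enumerate}
There is a constrained solution in $\cS$ at which none of these flows is correctable.
\end{theorem}

\begin{proof}
If $F$ has finite rank, so does $\pa_aF$ by \eqref{flowF}. The zero variation then shows that $\pa_a$ is correctable.

Conversely, let $\pa_a$ be correctable. By \eqref{ric}, the derivative of $\pa_DA$ in a direction $K$ is
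\[
(D_{++}+AD_{-+})K+K(D_{-+}A-D_{--}),
\]
which has finite rank if $K$ does. By \eqref{flowF}, the same is true for $\pa_aA$ and directions with entire kernel. So Lemma \ref{lem:rank} shows that both $\pa_a(\pa_\Lambda A)$ and $\pa_\Lambda(\pa_aA)$ have finite rank. Differentiating \eqref{genbracket} in $\eta'$ at $\mu'=\eta'=0$, we conclude that $\pa_bF$ has finite rank, where
\[
b=[a,\Lambda]:\ \chi(z)\longmapsto\sum_m\chi(z+m)\,C_m(z)\big(\Lambda(z)-\Lambda(z+m)\big).
\]
Here $\pa_b$ is the corresponding combination of $\eta$-derivatives of the fields \eqref{flowF}.

Let $X\in\cS_\rho$, and let $\cV\subset\cO_\rho$ consist of the series $f$ with $\check f=\int d\nu(u)F(u,\cdot)$, for compactly supported $\nu$. By Cauchy's formula, derivatives in $u$ are also represented by such measures. So \eqref{flowF} shows that the series with Borel transform $\int d\nu(u)\,\pa_bF(u,\cdot)$ is congruent to $-fb_{--}$ modulo $\cV$. Therefore $\cV b_{--}\subset\cV+\cF$ for a finite-dimensional space $\cF$.

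In case (i), $b$ is drifting, because $\lambda_\alpha(z)-\lambda_\alpha(z+d)\not\equiv0$ for all $\alpha$. Lemma \ref{lem:escape}(ii) gives $\dim\cV<\infty$, so $F$ has finite rank. In case (ii), apply the same lemma with $N=1$ to $\cV E_\alpha$.

For the last statement take $P=\gamma(\pa)E$ with $\gamma(z)=e^{1/z}$. It solves \eqref{sato} and has $\cL_{\le0}=0$. Here $pA=((p/\gamma)_+\gamma)_-$ and $p\varphi=(p/\gamma)_+(0)$. Both maps are bounded for the $L^2$ norm on the unit circle, so $X\in\cS$. The series $(z^k\gamma)_-$, $k\ge0$, are linearly independent, because $\gamma$ is not rational. Hence every $FE_\alpha$ has infinite rank.
\end{proof}

\end{document}
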